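\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\bar d}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\leftarrow}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}

\title{Near-Exact Individual Preference Stable Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clustering is $\alpha$-individual preference (IP) stable if no point's average distance to its own cluster exceeds $\alpha$ times its average distance to another cluster. Aamand et al.\ (NeurIPS 2023) showed that a large constant $\alpha$ is always achievable. We determine when $\alpha$ can be brought down to $1+o(1)$. For fixed $\delta>0$ and all $k\le(1-\delta)\log_2 n$, every $n$-point metric has a $(1+n^{-\Omega(\delta)})$-IP stable $k$-clustering, and one can be found in $O(n\log n)$ time. The threshold is indeed logarithmic: a single set of $n$ points in the Euclidean plane has no $1.01$-IP stable $k$-clustering for any $k$ between $3\log_2 n+O(1)$ and $n-O(1)$. For larger $k$, up to $n^{1-\delta}$, our algorithm keeps its guarantee for all but $O(k/\log n)$ points.

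We also settle two open problems. The best stability factor of an instance has no PTAS unless $\mathrm{P}=\mathrm{NP}$. And the conjecture of Ahmadi et al.\ (ICML 2022) that weighted trees always have exactly stable $k$-clusterings is false for every $k\ge3$.
\end{abstract}

\section{Introduction}
When the data points of a clustering problem are people, each of them may judge the outcome by comparing their own group with the other groups. Ahmadi et al.~\cite{AAK22} formalized this as \emph{individual preference (IP) stability}: every point should be, on average, at least as close to its own cluster as to any other. The condition can be read as an equilibrium notion and as a form of individual fairness.

Exactly stable clusterings need not exist. Aamand et al.~\cite{ACL23} proved that they do exist once the comparison is relaxed by a constant factor, which is $240$ in their analysis. But a person whose own group is many times farther away than another group still has a strong reason to leave. The motivation for IP stability calls for a factor close to $1$. In this paper we ask when such a factor is possible, what it costs, and whether the best factor can be computed.

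\subsection{Problem Statement and Preliminaries}
The input is a set $P$ of $n$ points in a metric space $(M,d)$ and an integer $k$. A $k$-clustering is a partition of $P$ into exactly $k$ non-empty sets, and $C(x)$ is the cluster containing $x$. We write $\avg(x,S)=\frac1{|S|}\sum_{y\in S}d(x,y)$.

\begin{definition}[Approximate IP Stability~\cite{AAK22}]
If $C(x)\ne\{x\}$, let $\cost(x)=\avg(x,C(x)\setminus\{x\})$. The point $x$ is \emph{$\alpha$-stable} if $C(x)=\{x\}$, or if $\cost(x)\le\alpha\cdot\avg(x,C')$ for every cluster $C'\neq C(x)$. A clustering is \emph{$\alpha$-IP stable} if all points are $\alpha$-stable.
\end{definition}

Let $\alpha^*(P,k)$ be the least $\alpha$ for which $P$ has an $\alpha$-IP stable $k$-clustering, and let $\alpha(n,k)$ be the supremum of $\alpha^*(P,k)$ over all $n$-point instances. The main theorem of~\cite{ACL23} says that $\alpha(n,k)=O(1)$. To our knowledge, no upper bound tending to $1$ was known, even for $k=2$.

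\subsection{Our Results}
\paragraph{Near-Exact Stability.}
Our main result locates $\alpha(n,k)-1$ up to the constants in the exponents.

\begin{theorem}[Informal; see Theorems~\ref{thm:upper} and~\ref{thm:lower}]\label{res:main}
For $2\le k\le n-O(1)$,
\[
\Omega\left(\min\left\{1,\frac{1.26^k}{n}\right\}\right)\;\le\;\alpha(n,k)-1\;\le\;
O\left(\min\left\{1,\left(\frac{k\,2^k\log n}{n}\right)^{1/3}\right\}\right).
\]
The lower bound holds in the Euclidean plane. For $k\ge3\log_2n+32$, we have $\alpha(n,k)\ge1.01$.
\end{theorem}

The term $1$ in the upper bound is the theorem of~\cite{ACL23}. The other term is attained by a randomized algorithm that runs in time $O(n\log n)$. Thus the worst-case factor tends to $1$ when $k\le(1-\delta)\log_2n$, and it is bounded away from $1$ once $k$ passes $3\log_2n$.

Beyond the threshold, few points are affected. For fixed $\delta>0$ and $k\le n^{1-\delta}$, the algorithm makes all but $O(k/\log n)$ points $(1+n^{-\Omega(\delta)})$-stable. For comparison, the bicriteria algorithm of~\cite{AAK22} gives up an $\eps$-fraction of the points and obtains the factor $O(\log^2n/\eps)$.

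\paragraph{The Price of Near-Exact Stability.}
Aamand et al.\ argue that stability should come with a guarantee on a standard objective, and their clustering is an $O(1)$-approximation for $k$-center. We show that near $\alpha=1$ the best possible guarantee is exponential in $k$.

\begin{theorem}[Informal; see Corollary~\ref{cor:center} and Theorem~\ref{thm:lower}]
If $n/\log n\gg k^22^k/\eps^3$, one can efficiently find a $(1+\eps)$-IP stable $k$-clustering that is an $O(3^k)$-approximation for $k$-center. On some planar instances, every $1.01$-IP stable $k$-clustering loses a factor $\Omega(1.26^k)$ for each of $k$-center, $k$-median and $k$-means.
\end{theorem}

For constant $k$, the two guarantees of~\cite{ACL23} therefore hold with stability factor $1+o(1)$.

\paragraph{Hardness of Approximation.}
Ahmadi et al.\ left hardness of approximation open, and Aamand et al.\ asked for a PTAS for $\alpha^*$. We answer both questions.

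\begin{theorem}[Informal; see Theorem~\ref{thm:hard}]
It is NP-hard to find a $1.009$-IP stable $k$-clustering, even when a $1$-IP stable one is promised to exist.
\end{theorem}

\paragraph{Tree Metrics.}
Ahmadi et al.\ found exactly stable clusterings on the line for all $k$ and on weighted trees for $k=2$. They conjectured that the result for trees holds for all $k$.

\begin{theorem}[Informal; see Theorem~\ref{thm:tree}]
For every $k\ge3$, some weighted tree on $k+3$ vertices has no $1$-IP stable $k$-clustering.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Metric & Number of clusters & Stability factor & Reference\\ \hline\hline
General & any & $O(1)$ & \cite{ACL23}\\ \hline
General & $k\le(1-\delta)\log_2n$ & $1+n^{-\Omega(\delta)}$ & \textbf{This work}\\ \hline
General & $k\le n^{1-\delta}$ & the same, with $O(k/\log n)$ exceptions & \textbf{This work}\\ \hline
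Plane & $3\log_2n+32\le k\le n-O(1)$ & $1.01$ is impossible & \textbf{This work}\\ \hline
Line & any & $1$ & \cite{MW02,AAK22}\\ \hline
Weighted tree & $k=2$ & $1$ & \cite{AAK22}\\ \hline
Weighted tree & $k\ge3$ & $1$ is impossible & \textbf{This work}\\ \hline
\end{tabular}
\caption{Worst-case guarantees for $k$-clustering $n$ points. Here $\delta>0$ is fixed.}
\end{table}

\subsection{Technical Overview}
The algorithm starts from an observation in~\cite[Appendix B]{ACL23}: a uniformly random coloring of an unweighted graph is $O(1)$-IP stable when $k$ is small. In a general metric, a few outliers can dominate all average distances, and random coloring fails. We distribute the outliers deterministically, and then give each cluster a random share of the other points \emph{proportional to the total distance of its outliers from a central point}. The cluster sizes may differ by a factor polynomial in $n$, yet every point has almost the same average distance to all clusters.

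This works if the $k$ farthest points are at polynomially related distances from the center. If they are not, and $k$ is less than about $\log_2n$, then some dyadic range of distances contains none of them. The points beyond that range become singletons, and nobody prefers those singletons. For larger $k$ we use the least populated range, and only its points can be unstable.

The lower bound is a logarithmic spiral with no such gap. Each of its clusters is a singleton, one of certain pairs, or a cluster whose points are on average very near the origin. A cluster of the first two kinds attracts the next point of the spiral, and this effect propagates inward. So either almost every point is a singleton, or the outermost point lies in a cluster of the third kind. The second case leaves room for only $O(\log n)$ clusters. The same propagation lets us force a chosen point to be a singleton, which is the key to the hardness result.

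\subsection{Related Work}
\paragraph{IP Stability.}
Ahmadi et al.~\cite{AAK22} gave four points in the plane with no exactly stable $2$-clustering, and proved that deciding exact stability is NP-hard. Mosenzon and Vakilian~\cite{MV24} obtained the factor $O(\log n)$ by local search in time $\widetilde O(nk)$. They also gave a $3\alpha^*$-IP stable clustering when $\alpha^*<0.001$, which together with~\cite{ACL23} is a constant-factor approximation of $\alpha^*$.

\paragraph{Stability in Clustering.}
Balcan, Blum and Vempala~\cite{BBV08} and Daniely, Linial and Saks~\cite{DLS12} assume that a clustering is stable with a strict margin and study how to recover it. The latter prove NP-hardness for margin $5/2$ under a lower bound on cluster sizes. Like ours, their reduction uses partitions into triangles. Our reduction must in addition exclude clusterings that are only approximately stable, including random-like ones.

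\paragraph{Hedonic Games.}
As de la Haye et al.~\cite{HLSW26} point out, existence on the line goes back to Milchtaich and Winter~\cite{MW02}. A standard obstruction to equilibrium in hedonic games is a player who follows another while the other avoids them; see~\cite{BJ02}. Our tree example realizes this pattern. For graphs, a related non-existence result concerns partitions into proportionally dense subgraphs~\cite{BCD20}.

\section{Preliminaries and Notations}
As in~\cite{ACL23}, $P$ may contain several copies of a point, and $B(x,r)=\{y\in P: d(x,y)\le r\}$. Running times count a distance query or an arithmetic operation as one step.

We often fix a \emph{base point} $o\in M$ and call $\|x\|=d(x,o)$ the \emph{norm} of $x$. For non-empty $S\subseteq P$, let $w(S)=\sum_{x\in S}\|x\|$ and $\mu(S)=w(S)/|S|$. The triangle inequality gives
\begin{equation}\label{eq:tri}
\bigl|\|x\|-\mu(S)\bigr|\le\avg(x,S)\le\|x\|+\mu(S).
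\end{equation}

We use the following form of Bernstein's inequality~\cite{BLM13}. Let $Z$ be a sum of independent random variables, each within $b$ of its mean, with $\operatorname{Var}Z\le bm$. Then for $0<\gamma\le1$,
\begin{equation}\label{eq:bern}
\Pr\bigl[|Z-\mathbb EZ|>\gamma m\bigr]\le2\exp\bigl(-\gamma^2m/(3b)\bigr).
\end{equation}

\begin{lemma}[Padding]\label{lem:pad}
Suppose $P$ has no $\alpha$-IP stable $k$-clustering, and $d(z,x)>\alpha n\diam(P)$ for all $x\in P$. Then $P\cup\{z\}$ has no $\alpha$-IP stable $(k+1)$-clustering.
\end{lemma}
\begin{proof}
A point sharing a cluster with $z$ has cost above $\alpha\diam(P)$, so it is not $\alpha$-stable. Hence $z$ is a singleton, and the other clusters would be an $\alpha$-IP stable $k$-clustering of $P$.
\end{proof}

\section{Near-Exact IP Stable Clustering}
In this section we prove the upper bound in Theorem~\ref{res:main}, together with its extension to larger $k$.

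\paragraph{Algorithm}
Algorithm~\ref{alg:split} divides a set $Q$ into $h$ clusters that look alike from every point. It seeds each cluster with $s$ points of large norm and distributes the remaining points at random. Algorithm~\ref{alg:main} chooses the base point, makes some outliers singletons, and calls Algorithm~\ref{alg:split} on the rest. For $x\in P$, let $\rad(x)$ be the least $r$ with $|B(x,r)|\ge3n/4$.

\begin{algorithm}[ht]
\caption{\textsc{Proportional-Split}}\label{alg:split}
\begin{algorithmic}[1]
\STATE \textbf{Input}: $Q=\{q_1,\dots,q_N\}$ with $\|q_1\|\ge\dots\ge\|q_N\|$, and integers $h,s$.
\STATE \textbf{if} $\|q_1\|=0$ \textbf{then return} any $h$-clustering of $Q$
\STATE $H_j\la\{q_j,q_{j+h},\dots,q_{j+(s-1)h}\}$ for $j\in[h]$, and $H\la H_1\cup\dots\cup H_h$
\STATE $C_j\la H_j$ and $\lambda_j\la w(H_j)/w(H)$ for $j\in[h]$
\STATE Add each $q\in Q\setminus H$ independently to one cluster, choosing $C_j$ with probability $\lambda_j$
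\RETURN $(C_1,\dots,C_h)$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Peel-and-Split}}\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input}: A set $P$ of $n$ points, integers $k\ge2$ and $L\ge1$, and $\eps\in(0,1]$.
\STATE $\gamma\la\eps/320$ and $s\la\lceil15\gamma^{-2}\ln n\rceil$
\STATE Sample $\lceil\log_2n\rceil$ independent uniform points of $P$, and let $o$ be one of least $\rad$
\STATE $\tau\la$ the $k$-th largest norm in $P$, and $t_i\la(2^{i+1}-1)\tau$ for $i=0,\dots,L$
\STATE $W_i\la\{x\in P: t_{i-1}<\|x\|\le t_i\}$ for $i\in[L]$, and $\ell\la$ an index minimizing $|W_\ell|$
\STATE $T\la\{x\in P:\|x\|>t_\ell\}$ and $Q\la P\setminus T$
\RETURN the singletons $\{x\}$, $x\in T$, together with \textsc{Proportional-Split}$(Q,k-|T|,s)$
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis}
The parameter $L$ trades the required number of points against the number of exceptions.

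\begin{theorem}\label{thm:upper}
There is an absolute constant $K$ with the following property. If $n\ge K\,k\,2^L\eps^{-3}\ln n$, then Algorithm~\ref{alg:main} runs in time $O(n\log n)$ and, with probability at least $1-1/n$, returns a $k$-clustering in which all but at most $\lfloor(k-1)/L\rfloor$ points are $(1+\eps)$-stable.
\end{theorem}

With $L=k$ there are no exceptions, and we obtain the upper bound in Theorem~\ref{res:main}. With $L=\lfloor\frac\delta2\log_2n\rfloor$ we obtain the bound stated for $k\le n^{1-\delta}$. The proof rests on two lemmas.

\begin{lemma}\label{lem:base}
With probability at least $1-n^{-2}$, every $p\in P$ and every $Q\subseteq P$ with $|Q|\ge7n/8$ satisfy $\|p\|\le18\,\avg(p,Q)$ and $\mu(Q)\le19\,\avg(p,Q)$.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $\gamma$ and $s$ be as in Algorithm~\ref{alg:main}, and let $Q\subseteq P$. Suppose that $0<\|q_1\|\le R\|q_h\|$ and $N\ge2Rhs/\gamma$. Then $m_j:=\lambda_jN\ge s/\gamma$ for all $j$. With probability at least $1-4n^{-3}$, the output of Algorithm~\ref{alg:split} satisfies, for all $j\in[h]$ and $p\in P$,
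\[
\bigl||C_j|-m_j\bigr|\le3\gamma m_j
\qquad\text{and}\qquad
\Bigl|\sum_{q\in C_j}d(p,q)-m_j\avg(p,Q)\Bigr|\le\gamma m_j\bigl(3\|p\|+\mu(Q)\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
At most $k-1$ points have norm above $\tau$. The sets $W_i$ are disjoint and consist of such points, so $|W_\ell|\le\lfloor(k-1)/L\rfloor$. Likewise $h=k-|T|\ge1$. Points of $T$ are singletons, so it suffices to prove that every $p\in Q\setminus W_\ell$ is $(1+\eps)$-stable. If $\tau=0$, all distances in $Q$ are zero and we are done. Assume $\tau>0$.

We have $\|q_h\|=\tau$ and $\|q_1\|\le t_\ell\le2^{L+1}\tau$. For large $K$, we also have $N\ge7n/8$ and $2k/N\le\eps/4$, and Lemma~\ref{lem:split} applies with $R=2^{L+1}$. The conclusions of both lemmas hold with probability at least $1-1/n$. They give
\[
\Bigl|\sum_{q\in C_j}d(p,q)-m_j\avg(p,Q)\Bigr|\le73\gamma\,m_j\avg(p,Q),
\qquad
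(1-4\gamma)m_j\le|C_j|-1<|C_j|\le(1+3\gamma)m_j.
\]
Since $80\gamma=\eps/4$, it follows that
\[
\cost(p)\le\frac{1+73\gamma}{1-4\gamma}\,\avg(p,Q)\le\Bigl(1+\frac\eps4\Bigr)\avg(p,Q),
\qquad
\avg(p,C_j)\ge\frac{1-73\gamma}{1+3\gamma}\,\avg(p,Q)\ge\Bigl(1-\frac\eps4\Bigr)\avg(p,Q).
\]
Hence $\cost(p)\le(1+\eps)\avg(p,C_j)$ for every $j$.

Next consider a singleton $x\in T$. Put $\Delta=t_{\ell-1}+\tau$, so that $t_\ell=t_{\ell-1}+\Delta\le2\Delta$. As $\|p\|\le t_{\ell-1}$, we have $d(p,x)>\Delta$. Fewer than $k$ points of $Q$ have norm above $\tau$, and none has norm above $t_\ell$. By~\eqref{eq:tri},
\[
\avg(p,Q)\le\|p\|+\mu(Q)\le t_{\ell-1}+\tau+kt_\ell/N\le(1+\eps/4)\Delta .
\]
Therefore $\cost(p)\le(1+\eps/4)^2\Delta\le(1+\eps)d(p,x)$.

For the running time, each value of $\rad$ takes $O(n)$ time by linear-time selection. The remaining work is one sort and $O(n)$ binary searches.
\end{proof}

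\begin{proof}[Proof of Lemma~\ref{lem:base}]
Let $x^*$ minimize $\rad$ over $P$, and put $r^*=\rad(x^*)$. At least $3n/4$ points lie in $B(x^*,r^*)$, and each of them has $\rad\le2r^*$. So $\rad(o)\le2r^*$ with probability at least $1-n^{-2}$. Assume this event, and fix $p$ and $Q$.

More than $n/4$ points are at distance at least $r^*$ from $p$, and at least $n/8$ of them lie in $Q$. Thus $r^*\le8\,\avg(p,Q)$. At least $5n/8$ points of $Q$ have norm at most $2r^*$, so $\avg(p,Q)\ge\frac58(\|p\|-2r^*)$. These two bounds give $\|p\|\le18\,\avg(p,Q)$. The bound on $\mu(Q)$ then follows from~\eqref{eq:tri}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
The seeds are dealt out in order of norm, so
\[
w(H_1)\ge\dots\ge w(H_h)\qquad\text{and}\qquad w(H_1)\le\|q_1\|+w(H_h)\le2R\,w(H_h).
\]
Hence $\lambda_j\ge1/(2Rh)$ and $m_j\ge s/\gamma$. Also $|H|=sh\le\gamma N$.

First we control the total norm of a cluster. The choice of $\lambda_j$ makes its expectation exactly proportional:
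\[
\mathbb E\,w(C_j)=w(H_j)+\lambda_j\bigl(w(Q)-w(H)\bigr)=\lambda_jw(Q).
\]
Each point outside $H$ has norm at most $b:=w(H_j)/s$, so $\operatorname{Var}w(C_j)\le b\lambda_jw(Q)$. Moreover $\lambda_jw(Q)\ge w(H_j)=sb$. By~\eqref{eq:bern}, except with probability $2e^{-\gamma^2s/3}\le2n^{-5}$,
\begin{equation}\label{eq:weight}
|w(C_j)-\lambda_jw(Q)|\le\gamma\lambda_jw(Q)=\gamma m_j\mu(Q).
\end{equation}

Now take any $f:Q\to[-1,1]$, and write $f(S)=\sum_{q\in S}f(q)$. Then
\[
|\mathbb Ef(C_j)-\lambda_jf(Q)|=|f(H_j)-\lambda_jf(H)|\le s+\lambda_jsh\le2\gamma m_j,
\]
and $\operatorname{Var}f(C_j)\le m_j$. By~\eqref{eq:bern}, except with probability $2n^{-5}$,
\begin{equation}\label{eq:bounded}
|f(C_j)-\lambda_jf(Q)|\le3\gamma m_j .
\end{equation}

Apply~\eqref{eq:bounded} to $f=1$, and for each $p\in P$ to the function $f_p$ defined by $d(p,q)=\|q\|+\|p\|f_p(q)$. We take $f_p=0$ if $\|p\|=0$, and $|f_p|\le1$ by the triangle inequality. Including~\eqref{eq:weight}, there are at most $h(n+2)\le2n^2$ bad events. If none occurs, $f=1$ gives the first claim. Adding~\eqref{eq:weight} to $\|p\|$ times~\eqref{eq:bounded} for $f_p$ gives the second.
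\end{proof}

\begin{corollary}\label{cor:center}
If $n\ge Kk^22^k\eps^{-3}\ln n$, one can find in expected polynomial time a $(1+\eps)$-IP stable $k$-clustering whose clusters have diameter at most $4\cdot3^{k-1}r^*$, where $r^*$ is the optimal $k$-center radius.
\end{corollary}
\begin{proof}
Gonzalez's $2$-approximation~\cite{Gon85} gives at most $k$ parts of diameter at most $4r^*$. Let $D$ denote the current largest diameter. While two parts contain points at distance at most $D$, merge them. A merge at most triples $D$. We end with $k_0\le k$ parts, with $D\le4\cdot3^{k-1}r^*$, and with all distances between different parts above $D$.

The largest part has at least $n/k$ points. If $k_0<k$, divide it into $k-k_0+1$ clusters by Theorem~\ref{thm:upper} with $L=k$, repeating until the result is $(1+\eps)$-IP stable. All costs are at most $D$, so no point prefers a cluster in another part.
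\end{proof}

\section{Lower Bounds in the Plane}\label{sec:lower}
Identify the plane with $\mathbb C$, take the origin as the base point, and set
\[
\omega=0.48+0.4\,\mathrm i,\qquad\beta=0.505-0.16\,\mathrm i,\qquad v_j=\omega^j,\qquad y_j=\beta\omega^j .
\]
The \emph{spiral} is the sequence $v_0,y_0,v_1,y_1,\dots$. The words ``first'', ``before'' and ``later'' refer to this order. Let $S_n$ consist of its first $n$ points, and let $\rho=|\omega|^{-1/2}=1.2650\ldots$.

\begin{theorem}\label{thm:lower}
Let $2\le k\le n-10^7$.
\begin{enumerate}[(a)]
\item If $k\ge3\log_2n+32$, then $S_n$ has no $1.01$-IP stable $k$-clustering.
\item Measure a clustering with centers by the $\ell_p$-norm of the distances from points to their centers, for any $p\in[1,\infty]$. Every $1.01$-IP stable $k$-clustering of $S_n$ has at least $\rho^k/64$ times the optimal value.
\item If $n$ exceeds an absolute constant, some $n$-point planar instance has $\alpha^*\ge1+\Omega(\min\{1,\rho^k/n\})$.
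\end{enumerate}
\end{theorem}

We first record the geometry of the spiral.

\begin{lemma}\label{lem:geo}
\leavevmode
\begin{enumerate}[(a)]
\item Distinct spiral points $x,x'$ with $\|x\|\le\|x'\|$ satisfy $d(x,x')\ge1.049\|x\|$, unless $(x,x')=(y_j,v_j)$. In that case $0.982\|x\|\le d(x,x')\le0.983\|x\|$.
\item Both $d(v_{j+1},y_j)$ and $\avg(v_{j+1},\{v_j,y_j\})$ are at most $0.983\|v_{j+1}\|$.
\item Both $d(y_j,y_{j+1})$ and $\avg(y_j,\{v_{j+1},y_{j+1}\})$ are at most $0.9\,d(y_j,v_j)$.
\item The points $y_j,v_{j+1},y_{j+1}$ are within $0.71\|v_j\|$ of $v_j$.
\item The $t$-th point has norm between $0.8\rho^{-t}$ and $1.3\rho^{-t}$. A point $z$ and all later points have total norm at most $6\|z\|$.
\end{enumerate}
\end{lemma}

The next two lemmas concern a $1.01$-IP stable clustering $\cC$ of an $n$-point set in any metric space with a base point. Throughout, let
\[
r=\min_{C\in\cC}\mu(C).
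\]
Note that $r\le\mu(U)$ whenever $U$ is a union of clusters. A point $x$ in a non-singleton cluster is a \emph{witness} for that cluster if $\cost(x)\ge1.015\|x\|$.

\begin{lemma}\label{lem:wit}
If $x$ is a witness for $C$, then $\|x\|\le404r$ and $\mu(C)\le1000r$. Moreover, every $z\in C$ has $\cost(z)\ge\|z\|-2000r$.
\end{lemma}

Call a cluster \emph{regular} if it is a singleton or a pair $\{v_j,y_j\}$, and \emph{irregular} otherwise.

\begin{lemma}[Propagation]\label{lem:force}
Suppose the instance contains an initial segment of the spiral, with its distances and norms, possibly rescaled. Suppose also that every irregular cluster containing a spiral point has a witness. Let $z$ be the first spiral point in an irregular cluster, and let $P'$ be the set of spiral points before $z$. If there is no such $z$, let $P'$ be the whole segment.
\begin{enumerate}[(a)]
\item $P'$ is a union of regular clusters, and at most one of them is a pair.
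\item If $z=v_0$, then $r\ge\|v_0\|/(1000n)$.
\item If $z$ exists and $z\ne v_0$, then $r\ge10^{-6}\|z\|$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $P$ consist of $S_\ell$ and $n-\ell$ copies of the origin, where $k+2\le\ell\le n$. Consider a $1.01$-IP stable $k$-clustering of $P$.

Every irregular cluster has a witness. Indeed, a copy of the origin is one. If the cluster has no such copy, let $x$ be its member of least norm. By Lemma~\ref{lem:geo}(a), the distances from $x$ to the other members are at least $1.049\|x\|$, with at most one exception, which is at least $0.982\|x\|$. The exception is not the only distance, since the cluster is irregular. So $\cost(x)\ge\frac12(0.982+1.049)\|x\|\ge1.015\|x\|$.

Apply Lemma~\ref{lem:force}. The point $z$ exists, since otherwise $k\ge\ell-1$. Suppose that $z\ne v_0$. The set $P\setminus P'$ is a union of clusters of total norm at most $6\|z\|$, so
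\[
10^{-6}\|z\|\le r\le\frac{6\|z\|}{n-|P'|}.
\]
Then $k\ge|P'|-1>n-10^7$, a contradiction. We conclude that
\begin{equation}\label{eq:top}
v_0\text{ lies in an irregular cluster},\qquad\text{and}\qquad r\ge1/(1000n).
\end{equation}

\emph{Part (a).} Take $\ell=n$. Each cluster has a point of norm at least $r$. By~\eqref{eq:top} and Lemma~\ref{lem:geo}(e), $k\le\log_\rho(1300n)<3\log_2n+32$.

\emph{Part (b).} Take $\ell=n$. By~\eqref{eq:top}, $v_0$ shares its cluster with another point. That point is at distance at least $1/2$ from $v_0$, because $d(v_0,y_0)>0.52$, $d(v_0,v_1)>0.65$, and all later points have norm below $0.4$. So the value of the clustering is at least $1/4$, wherever the centers are. On the other hand, make the first $k-1$ points singletons, and center the rest at their member of least norm. By Lemma~\ref{lem:geo}(e), the sum of the distances to the centers is at most $2\cdot6\cdot1.3\rho^{-k}\le16\rho^{-k}$.

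\emph{Part (c).} Assume first that $n\ge10^8\rho^k$, and take $\ell=k+2$. Consider an $\alpha$-IP stable $k$-clustering with $\alpha\le1.01$. We have $r\le\mu(P)\le6/n$, so every spiral point of $P$ has norm at least $10^4r$.

We claim that no spiral point lies in a regular cluster. Otherwise let $x$ be the first that does. By~\eqref{eq:top}, $x$ is $y_j$ or $v_{j+1}$ for some $j\ge0$. Then $v_j$ lies in an irregular cluster, and $C(x)\subseteq\{y_j,v_{j+1},y_{j+1}\}$. Lemmas~\ref{lem:wit} and~\ref{lem:geo}(d) give
\[
0.8\|v_j\|\le\|v_j\|-2000r\le\cost(v_j)\le1.01\cdot0.71\|v_j\|,
\]
which is false. This proves the claim.

Since $r>0$, every cluster contains a spiral point, so every cluster is irregular. Its witness has norm at most $404r$ and must be a copy of the origin. Some cluster $X$ contains none of the first $k-1$ points. Then $w(X)\le8\rho^{-k}$, and so $|X|\le w(X)/r\le8000n\rho^{-k}$. Let $Y$ be another cluster. Stability of a copy of the origin in $X$ and of one in $Y$ gives
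\[
\frac{|X|}{|X|-1}\,\mu(X)\le\alpha\,\mu(Y)\le\alpha^2\mu(X).
\]
Hence $\alpha^2\ge1+1/|X|$, and $\alpha\ge1+\rho^k/(24000n)$. This last quantity is below $1.01$, so it is a lower bound on $\alpha^*$.

Now assume that $n<10^8\rho^k$. By part (a), we may also assume $k<3\log_2n+32$. Let $k'$ be the largest integer with $10^8\rho^{k'}\le n/2$. For large $n$ we have $2\le k'<k\le n/2$. The previous case gives an instance with $n-(k-k')$ points whose best factor for $k'$ clusters is $1+\Omega(1)$. Add $k-k'$ distant points of the plane, one at a time, using Lemma~\ref{lem:pad}.
\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:geo}]
Multiplication by $\omega$ scales all distances and norms by $|\omega|$. So we need only the following values, whose squares are exact.
\begin{center}\small
\begin{tabular}{lccccccc}
\toprule
 & $\omega$ & $\beta$ & $1-\omega$ & $1-\beta$ & $\beta-\omega$ & $\beta-\omega^2$ & $1-\beta\omega$\\ \midrule
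$|\cdot|^2$ & $.3904$ & $.280625$ & $.4304$ & $.270625$ & $.314225$ & $.48481316$ & $.496756$\\
$|\cdot|\approx$ & $.62482$ & $.52974$ & $.65605$ & $.52022$ & $.56056$ & $.69629$ & $.70481$\\ \bottomrule
\end{tabular}
\end{center}
For (a), if $\|x'\|\ge2.1\|x\|$, then $d(x,x')\ge1.1\|x\|$. The norm ratios $|\omega|^{-2}$, $|\beta||\omega|^{-3}$ and $|\beta\omega|^{-1}$ all exceed $2.1$. This leaves the following pairs.
\begin{center}\small
\begin{tabular}{lcccc}
\toprule
$(x,x')$ & $(v_{j+1},v_j)$, $(y_{j+1},y_j)$ & $(v_{j+2},y_j)$ & $(y_j,v_{j+1})$ & $(y_j,v_j)$\\ \midrule
$\frac{d(x,x')}{\|x\|}$ & $\frac{|1-\omega|}{|\omega|}\approx1.04998$ & $\frac{|\beta-\omega^2|}{|\omega|^2}\approx1.784$ & $\frac{|\beta-\omega|}{|\beta|}\approx1.058$ & $\frac{|1-\beta|}{|\beta|}\approx0.98202$\\ \bottomrule
\end{tabular}
\end{center}
For (b), the two ratios are $|\beta-\omega|/|\omega|<0.898$ and $(|1-\omega|+|\beta-\omega|)/(2|\omega|)<0.974$. For (c), we have $|\beta||1-\omega|<0.348$ and $(|\beta-\omega|+|\beta||1-\omega|)/2<0.455$, while $0.9|1-\beta|>0.468$. Part (d) is read off from $|1-\beta|$, $|1-\omega|$ and $|1-\beta\omega|$. For (e), the $t$-th norm is $\rho\cdot\rho^{-t}$ for odd $t$ and $(|\beta|/|\omega|)\rho^{-t}$ for even $t$. The total norm from $z$ on is at most $\|z\|(1+|\omega|/|\beta|)/(1-|\omega|)<6\|z\|$.
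\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wit}]
Any set $C$ with $|C|\ge2$ satisfies $\mu(C\setminus\{z\})\le2\mu(C)$ for all $z\in C$. Let $C_0$ be a cluster with $\mu(C_0)=r$. If $x\in C_0$, then $\cost(x)\le\|x\|+2r$ by~\eqref{eq:tri}. Otherwise stability gives $\cost(x)\le1.01(\|x\|+r)$. In both cases,
\[
1.015\|x\|\le\cost(x)\le1.01(\|x\|+2r).
\]
So $\|x\|\le404r$ and $\cost(x)\le411r$. By~\eqref{eq:tri}, $\mu(C\setminus\{x\})\le815r$, and therefore $\mu(C)\le1000r$. Finally, $\cost(z)\ge\|z\|-\mu(C\setminus\{z\})\ge\|z\|-2000r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:force}]
(a) Every point of $P'$ lies in a regular cluster. If $\{v_j,y_j\}$ is a cluster, then $z$ is neither of its points, so both or neither lie in $P'$. Thus $P'$ is a union of clusters. If $\{v_j,y_j\}$ is a cluster and $y_{j+1}\in P'$, then $y_j$ is not $1.01$-stable, by Lemma~\ref{lem:geo}(c). So only the last $y_j$ in $P'$ can belong to a pair.

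(b) By Lemma~\ref{lem:wit}, $\|v_0\|/n\le\mu(C(v_0))\le1000r$.

(c) If $z=y_j$, then $\{v_j\}$ is a cluster. If $z=v_{j+1}$, then $\{y_j\}$ or $\{v_j,y_j\}$ is a cluster. By Lemma~\ref{lem:geo}(a) and (b), this cluster is at average distance at most $0.983\|z\|$ from $z$. Lemma~\ref{lem:wit} and stability give
\[
\|z\|-2000r\le\cost(z)\le1.01\cdot0.983\|z\|<0.993\|z\|.\qedhere
\]
\end{proof}

\section{Hardness of Approximation}
\begin{theorem}\label{thm:hard}
Given a rational distance matrix and an integer $k$, it is NP-hard to distinguish instances with a $1$-IP stable $k$-clustering from instances with no $1.009$-IP stable $k$-clustering. In particular, $\alpha^*$ has no PTAS unless $\mathrm P=\mathrm{NP}$.
\end{theorem}

\begin{proof}
It is NP-complete to decide whether the vertices of a $K_4$-free graph $G_0$ of maximum degree at most $6$ can be partitioned into triangles. This follows from the reduction in~\cite[Theorem~3.7]{GJ79}, applied to instances of Exact Cover by 3-Sets in which each element occurs at most three times~\cite[Problem SP2]{GJ79}. That reduction replaces each set by a $K_4$-free gadget with nine new vertices of degree at most $4$, in which each of the three elements gets two neighbors.

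We may assume that the order of $G_0$ is a positive multiple of $3$. Let $G=(V,E)$ consist of two disjoint copies of $G_0$. In a yes-instance, $V$ splits into $|V|/3$ triangles. In a no-instance, every partition of $V$ into cliques has at least $|V|/3+2$ parts.

\paragraph{Construction.}
The instance consists of the spiral points $v_0,y_0,\dots,y_{J-1},v_J$, rescaled so that $\|v_J\|=1$, together with $N=10^7|V|$ copies of the origin and the set $V$. For distinct $g,g'\in V$ and a point $x$ of the plane, put
\[
d(g,g')=\begin{cases}2&\text{if }gg'\in E,\\4&\text{otherwise,}\end{cases}
\qquad\qquad d(g,x)=2+d(v_J,x).
\]
This is a metric, since it glues the plane at $v_J$ to a metric on $V\cup\{v_J\}$ with distances $2$ and $4$. Every vertex has norm $3$, and every spiral point has norm at least $0.8$. Choose $J=O(\log|V|)$ so that $\|v_0\|=\rho^{2J}>3000n$, where $n=2J+1+N+|V|$. Set $k=2J+2+|V|/3$.

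\paragraph{Yes-instances.}
Use $2J+1$ spiral singletons, the $|V|/3$ triangles, and one cluster for the copies of the origin. The copies have cost $0$. Each vertex has cost $2$ and is at distance at least $2$ from all other points. So this $k$-clustering is $1$-IP stable.

\paragraph{No-instances.}
Suppose that there is a $1.01$-IP stable $k$-clustering. We first show that every irregular cluster $C\not\subseteq V$ has a witness. If $C$ contains a copy of the origin or contains no vertex, this was shown in the proof of Theorem~\ref{thm:lower}. Otherwise $C$ contains a vertex $g$ and a spiral point. Let $x$ be its spiral point of least norm.
\begin{itemize}
\item If $\|x\|\le10$, then every vertex is at distance at least $\|x\|+1\ge1.1\|x\|$ from $x$. By Lemma~\ref{lem:geo}(a), $x$ is a witness.
\item If $\|x\|>10$, then $d(g,x)\ge11$. At most six members of $C$ are at distance $2$ from $g$, and all others are at distance at least $4$. So $\cost(g)\ge23/7>1.015\cdot3$, and $g$ is a witness.
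\end{itemize}

We can therefore apply Lemma~\ref{lem:force}. If $z=v_0$, then $r>3$. Every cluster then contains a spiral point, so $k\le2J+1$, which is false. If $z$ exists and $z\ne v_0$, then the complement of $P'$ is a union of clusters with at least $N$ points. Its total norm is at most $6\|z\|+3|V|\le5|V|\,\|z\|$. This gives $r\le5\cdot10^{-7}\|z\|$, contrary to Lemma~\ref{lem:force}(c).

So $z$ does not exist. The spiral points form at least $2J$ regular clusters, one of which is $\{v_J\}$, and $r\le3|V|/N$. Because of the cluster $\{v_J\}$, every vertex that is not a singleton has cost at most $2.02$. A vertex in a cluster $C\not\subseteq V$ would have cost at least $3-2000r>2.02$, by Lemma~\ref{lem:wit}. A cluster $C\subseteq V$ that is not a clique would have a member of cost at least $(6\cdot2+4)/7>2.02$. Hence $V$ is partitioned into cliques. The copies of the origin need one more cluster, so there are at least $2J+(|V|/3+2)+1>k$ clusters, a contradiction.

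\paragraph{Rounding.}
Round every distance up to a multiple of $10^{-4}$. This takes polynomial time and preserves the triangle inequality. It also preserves the argument for yes-instances. All nonzero distances are at least $0.8$, so each changes by a factor of at most $1.0002$. A $1.009$-IP stable clustering of the rounded instance is therefore $1.01$-IP stable for the original one.
\end{proof}

A growing number of clusters is essential in Theorem~\ref{thm:hard}. For fixed $k$ and $\eps$, Theorem~\ref{thm:upper} handles all large $n$, and exhaustive search handles the rest. This finds a $(1+\eps)\max\{1,\alpha^*\}$-IP stable clustering, with high probability, in time $f(k,\eps)+O(n\log n)$.

\section{Tree Metrics}
As in~\cite{AAK22}, the points are all the vertices of an edge-weighted tree, with the shortest-path metric.

\begin{theorem}\label{thm:tree}
For every $k\ge3$, there is a weighted tree on $k+3$ vertices with no $1$-IP stable $k$-clustering.
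\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pad}, we can attach distant leaves one at a time, so it suffices to treat $k=3$. The tree has vertices $s,b,u,u',t,t'$ and edges
\[
sb=100,\qquad su=46,\qquad uu'=110,\qquad st=100,\qquad tt'=149 .
\]
The idea is that $t$ wants to join $\{s,b\}$ only if $u$ does, while $u$ wants to join it only if $t$ does not. The distances are as follows.
\begin{center}\small
\begin{tabular}{c|cccccc}
 & $s$ & $u$ & $b$ & $t$ & $u'$ & $t'$\\ \hline
$s$ & 0 & 46 & 100 & 100 & 156 & 249\\
$u$ & 46 & 0 & 146 & 146 & 110 & 295\\
$b$ & 100 & 146 & 0 & 200 & 256 & 349\\
$t$ & 100 & 146 & 200 & 0 & 256 & 149\\
$u'$ & 156 & 110 & 256 & 256 & 0 & 405
\end{tabular}
\end{center}
Suppose that a $1$-IP stable $3$-clustering exists, and let $X=C(t')$. Note that $|X|\le4$. We first show that $X\subseteq\{t,t'\}$.
\begin{itemize}
\item If $s\in X$, then $\cost(s)\ge(249+46+100)/3>100$. One of the other two clusters avoids $u'$, so all its points are within $100$ of $s$.
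\item If $s\notin X$ and $u\in X$, then $\cost(u)\ge(295+110+146)/3>146$. All points outside $X$ are within $146$ of $u$.
\item If $s,u\notin X$ and $u'\in X$, then $\cost(u')>256$. All points outside $X$ are within $256$ of $u'$.
\item If $s,u,u'\notin X$ and $b\in X$, then $\cost(b)\ge(349+200)/2>256$. All points outside $X$ are within $256$ of $b$.
\end{itemize}
Each case contradicts stability.

If $X=\{t'\}$, then $t$ is a singleton or has cost at most $149$. So $C(t)$ is one of $\{t\}$, $\{t,s\}$, $\{t,u\}$, $\{t,s,u\}$ and $\{t,s,u,b\}$. If $X=\{t,t'\}$, there are seven ways to divide the other four vertices into two clusters. The table gives an unstable point in each of these twelve clusterings.
\begin{center}\small
\begin{tabular}{llccc}
\toprule
$X$ & Other clusters & Point & Cost & Average distance to a better cluster\\ \midrule
$\{t'\}$ & $\{t\},\{s,u,u',b\}$ & $s$ & $302/3$ & $100$\\
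 & $\{t,s\},\{u,u',b\}$ & $u$ & $128$ & $96$\\
 & $\{t,u\},\{s,u',b\}$ & $s$ & $128$ & $73$\\
 & $\{t,s,u\},\{u',b\}$ & $b$ & $256$ & $446/3$\\
 & $\{t,s,u,b\},\{u'\}$ & $u$ & $338/3$ & $110$\\ \midrule
$\{t,t'\}$ & $\{s\},\{u,u',b\}$ & $u$ & $128$ & $46$\\
 & $\{u\},\{s,u',b\}$ & $s$ & $128$ & $46$\\
 & $\{b\},\{s,u,u'\}$ & $s$ & $101$ & $100$\\
 & $\{u'\},\{s,u,b\}$ & $t$ & $149$ & $446/3$\\
 & $\{s,b\},\{u,u'\}$ & $u$ & $110$ & $96$\\
 & $\{s,u\},\{u',b\}$ & $b$ & $256$ & $123$\\
 & $\{s,u'\},\{u,b\}$ & $s$ & $156$ & $73$\\ \bottomrule
\end{tabular}
\end{center}
This exhausts all cases.
\end{proof}

\section{Conclusion}
We showed that near-exact IP stability can be guaranteed in every metric up to $k=\Theta(\log n)$ clusters and no further, and that its price for $k$-center is $2^{\Theta(k)}$. We also ruled out a PTAS and disproved the conjecture for trees. Our bounds are asymptotic, and their absolute constants are large and not optimized.

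\paragraph{Future directions}
Several questions remain open.
\begin{itemize}
\item What is $\sup_{n,k}\alpha(n,k)$? We do not determine it. For $k\ge\log_2n$, we do not improve the constant of~\cite{ACL23} when every point must be stable.
\item Is the threshold sharp at $k=c\log_2n$? Our results would place $c$ between $1$ and $3$. For fixed $k$, where between $1/n$ and $(\log n/n)^{1/3}$ does $\alpha(n,k)-1$ lie?
\item Beyond the threshold, how many points must fail to be $(1+\eps)$-stable? For $k\le n^{1-\delta}$, we know only that the answer is between $1$ and $O(k/\log n)$.
\end{itemize}

\end{document}
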